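\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}{\mathscr{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\EI}{\mathbb{E}_{\mathrm{I}}}
\newcommand{\EII}{\mathbb{E}_{\mathrm{I\!I}}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\CEs}{(\cat,\Ebb,\sfr)}
\newcommand{\ot}{\otimes_{\cat}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\tri}{A\xto{x}B\xto{y}C\overset{\delta}{\dashrightarrow}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}

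\begin{document}

\title[Long exact sequences via effaceable modules]{Long exact sequences in extriangulated categories via effaceable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorsky, Nakaoka and Palu proved that the tensor powers of the extension bimodule of a small extriangulated category fit into long exact sequences. We give a short proof of this theorem in its full generality. It rests on one fact: the first $\Tor$ group of an effaceable module with a half-exact module is zero.

The same method proves that their negative extensions form $\delta$-functors when there are enough projective or injective morphisms. For $\Hom$-finite categories over a field, it shows that this assumption can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{extriangulated category} $\CEs$, in the sense of Nakaoka and Palu \cite{NP}, is an additive category with a bimodule $\Ebb$ whose elements are realized by three-term sequences, called conflations. Exact categories and triangulated categories are the basic examples. Every conflation gives a six-term exact sequence relating $\Hom$ and $\Ebb$ in each variable, and one would like to continue these sequences to the right.

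In the presence of enough projectives and injectives, this was done in \cite{HLN,LN} by means of resolutions. For an arbitrary small extriangulated category, Gorsky, Nakaoka and Palu \cite{GNP} followed Yoneda \cite{Y} and defined $\Ebb^n$ as the $n$-th tensor power of $\Ebb$. Their main theorem on these \emph{positive extensions}, \cite[Theorem~3.5]{GNP}, says that they fit into long exact sequences in both variables. For algebraic extriangulated categories, Chen \cite{Chen} later identified $\Ebb^n$ with the extension groups in the derived category of a dg enhancement. In the general case, the only proof we know of is the original one.

That proof is an induction, whose step shows that the six-term sequence stays exact when tensored with a half-exact module $F$. To carry out this step, the tensor product is first described as a set of equivalence classes of pairs. A criterion for a class to vanish is then established, using \emph{trivializations} and their invariance under the equivalence relation. Finally, exactness is checked at three places by separate arguments, two of which use octahedral diagrams \cite[Subsections~3.2--3.4]{GNP}.

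In Section~\ref{Sec_Positive} we keep the induction and replace all of this by a single statement: \emph{an exact sequence $L\to M\to N$ with $N$ effaceable stays exact when tensored with $F$}. Indeed, half-exactness of $F$ means exactly that $\Tor_1(-,F)$ vanishes on the defects of conflations, and this vanishing passes to effaceable modules by filtered colimits. Since the last three terms of the six-term sequence are effaceable, the three verifications become one. We never have to decide when two tensors are equal, and we use no octahedral diagram. Apart from the six-term sequence of \cite{NP}, which is also the starting point of \cite{GNP}, we only need that deflations include split projections and are stable under sums and composition.

Section~\ref{Sec_Negative} is not needed for this proof. There we apply the method to the \emph{negative extensions} of \cite{GNP}, and recover their exactness \cite[Theorems~5.8 and 5.10]{GNP} and universality \cite[Proposition~5.19]{GNP} under weaker assumptions. We do not discuss the question of balance.

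The notions we use have a long history. Effaceability goes back to Grothendieck \cite{Gr}, defects to Auslander \cite{Aus}, and the use of direct limits in place of resolutions to Buchsbaum \cite{Buch}. The closest earlier work is Ogawa's. For extriangulated categories with weak kernels, he identifies defects with finitely presented effaceable modules \cite[Proposition~2.5]{Og} (see also Enomoto \cite{En}), and he considers their direct colimits. Lemma~\ref{Lem_Union} below is a form of this identification. The vanishing of $\Ext^1$ used in Section~\ref{Sec_Negative} occurs in the proof of \cite[Proposition~2.8]{Og}, and an $\Ext^1$-criterion for half-exactness of coherent functors is given in \cite[Section~4]{KS}. Our contribution is the observation that the corresponding vanishing of $\Tor_1$, on all effaceable modules, yields the long exact sequences.

\subsection{Notation}
Let $R$ be a commutative ring and let $\CEs$ be a small $R$-linear extriangulated category. All functors are $R$-linear. A three-term sequence is called exact if it is exact at its middle term. Statements of \cite{GNP} are numbered as in the arXiv version of March 2021.

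\section{Preliminaries}

\subsection{Extriangulated categories}
We refer to \cite[Definition~2.12]{NP} for the axioms. They are self-dual: the opposite category is extriangulated, with the two arguments of $\Ebb$ exchanged. Each $\delta\in\Ebb(C,A)$ is realized by an $\sfr$-triangle $\tri$. The sequence $A\to B\to C$ is then a \emph{conflation}, $x$ is an \emph{inflation} and $y$ is a \emph{deflation}.

By axiom (ET2), split sequences and finite direct sums of conflations are conflations. By (ET4)$^{\mathrm{op}}$, a composite of deflations is a deflation. The one further result we need is the following.

\begin{proposition}[{\cite[Corollary~3.12]{NP}}]
For every $\sfr$-triangle $\tri$, the sequences
\begin{gather}
\cat(-,A)\xto{x_*}\cat(-,B)\xto{y_*}\cat(-,C)\xto{\delta_\sharp}\Ebb(-,A)\xto{x_*}\Ebb(-,B)\xto{y_*}\Ebb(-,C),\label{Six}\\
\cat(C,-)\xto{y^*}\cat(B,-)\xto{x^*}\cat(A,-)\xto{\delta^\sharp}\Ebb(C,-)\xto{y^*}\Ebb(B,-)\xto{x^*}\Ebb(A,-)\label{SixOp}
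\end{gather}
are exact, where $\delta_\sharp(f)=f^*\delta$ and $\delta^\sharp(g)=g_*\delta$.
\end{proposition}

\subsection{Modules and defects}
\emph{Right} and \emph{left modules} are contravariant and covariant functors $\cat\to\Mod R$, respectively. We write $f^*$ and $f_*$ for the action of a morphism $f$ on them. The tensor product of a right module $M$ and a left module $F$ is the coend
\[ M\ot F=\int^{X\in\cat}M(X)\otimes_RF(X). \]

We use the elementary homological algebra of such modules, which is the same as over a ring \cite{Mi}. Representable modules are projective. The functor $-\ot F$ is right exact, and $\cat(-,X)\ot F\cong F(X)$ naturally in $X$. Its first left derived functor $\Tor_1(-,F)$ commutes with filtered colimits.

\begin{definition}
\begin{enumerate}
\item A left or right module is \emph{half-exact} if it sends conflations to exact sequences.
\item A \emph{defect} is a right module isomorphic to $\Cok\cat(-,y)$ for some deflation $y$.
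\item A right module $Q$ is \emph{effaceable} if, for all $C\in\cat$ and $q\in Q(C)$, there is a deflation $y\colon B\to C$ with $y^*q=0$.
\end{enumerate}
\end{definition}

Submodules and quotients of an effaceable module are clearly effaceable. Every $\Ebb(-,A)$ is effaceable, because $y^*\delta=0$ in \eqref{Six}.

\section{Positive extensions}\label{Sec_Positive}

\subsection{Definition and statement}

\begin{definition}[{\cite[Definition~3.1]{GNP}}]
Put $\Ebb^0=\cat(-,-)$, and let $\Ebb^n$ be the $n$-th tensor power of the bimodule $\Ebb$ over $\cat$. By associativity of the tensor product,
\[ \Ebb^{n+1}(X,Y)=\Ebb(-,Y)\ot\Ebb^n(X,-)=\Ebb^n(-,Y)\ot\Ebb(X,-)\qquad(n\ge0). \]
For $\delta\in\Ebb(C,A)$, the connecting morphisms
\[ \delta_\sharp\colon\Ebb^n(-,C)\to\Ebb^{n+1}(-,A),\qquad \delta^\sharp\colon\Ebb^n(A,-)\to\Ebb^{n+1}(C,-) \]
are given by $\delta_\sharp(\lambda)=\delta\otimes\lambda$ and $\delta^\sharp(\lambda)=\lambda\otimes\delta$. For $n=0$ they are those of \eqref{Six} and \eqref{SixOp}.
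\end{definition}

Here is the theorem to be proved.

\begin{theorem}[{\cite[Theorem~3.5]{GNP}}]\label{Thm_Positive}
For every $\sfr$-triangle $\tri$, the following sequences are exact.
\begin{enumerate}
\item The sequence of right modules which begins with \eqref{Six} and continues as
\[ \cdots\to\Ebb^n(-,A)\xto{x_*}\Ebb^n(-,B)\xto{y_*}\Ebb^n(-,C)\xto{\delta_\sharp}\Ebb^{n+1}(-,A)\to\cdots. \]
\item The sequence of left modules which begins with \eqref{SixOp} and continues as
\[ \cdots\to\Ebb^n(C,-)\xto{y^*}\Ebb^n(B,-)\xto{x^*}\Ebb^n(A,-)\xto{\delta^\sharp}\Ebb^{n+1}(C,-)\to\cdots. \]
\end{enumerate}
\end{theorem}

Passing to the opposite category reverses the order of the tensor factors and exchanges the two statements. So it is enough to prove (1).

\subsection{Tensoring with a half-exact module}

\begin{lemma}\label{Lem_Union}
Let $K\subseteq\cat(-,C)$ be a submodule with effaceable quotient. Then $K$ is a directed union of submodules of the form $\im\cat(-,d)$, with $d$ a deflation.
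\end{lemma}
\begin{proof}
The class of $\id_C$ is killed by a deflation $y\colon B\to C$, which means that $y\in K(B)$. For any $f\colon Z\to C$ in $K(Z)$, the morphism $[y\ f]$ is the composite
\[ B\oplus Z\xto{\ y\oplus\id\ }C\oplus Z\xto{\ [\id\ f]\ }C. \]
The first arrow is a direct sum of deflations. The second is the projection onto $C$, up to an automorphism of $C\oplus Z$. Hence $[y\ f]$ is a deflation. The module $K_f=\im\cat(-,[y\ f])$ lies in $K$ and contains $f$, and $K_f+K_g=K_{[f\ g]}$. So $K$ is the directed union of the $K_f$.
\end{proof}

\begin{proposition}\label{Prop_Key}
Let $F$ be a half-exact left module.
\begin{enumerate}
\item $\Tor_1(Q,F)=0$ for every effaceable right module $Q$.
\item If $L\to M\to N$ is an exact sequence of right modules and $N$ is effaceable, then $L\ot F\to M\ot F\to N\ot F$ is exact.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose first that $Q$ is the defect of a conflation $A\to B\to C$. By \eqref{Six},
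\begin{equation}\label{Res}
\cat(-,A)\to\cat(-,B)\to\cat(-,C)\to Q\to0
\end{equation}
is the beginning of a projective resolution. So $\Tor_1(Q,F)$ is the homology of $F(A)\to F(B)\to F(C)$, which is zero.

An arbitrary effaceable $Q$ is the directed union of its finitely generated submodules. These are effaceable, and have the form $\cat(-,C)/K$ because $\cat$ is additive. By Lemma~\ref{Lem_Union}, each of them is a filtered colimit of defects. As $\Tor_1(-,F)$ commutes with filtered colimits, we get $\Tor_1(Q,F)=0$.

(2) Let $H\subseteq N$ be the image of $M$. The sequence $L\ot F\to M\ot F\to H\ot F$ is exact by right exactness of $-\ot F$. The map $H\ot F\to N\ot F$ is injective, since $\Tor_1(N/H,F)=0$ by (1).
\end{proof}

\subsection{The long exact sequences}

\begin{proof}[Proof of Theorem~\ref{Thm_Positive} {\rm(1)}]
Fix $X\in\cat$. Let $n\ge0$ be such that $F=\Ebb^n(X,-)$ is half-exact; for $n=0$ this holds by \eqref{Six}. Applying $-\ot F$ to \eqref{Six} gives the sequence
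\begin{multline*}
\Ebb^n(X,A)\xto{x_*}\Ebb^n(X,B)\xto{y_*}\Ebb^n(X,C)\\
\xto{\delta_\sharp}\Ebb^{n+1}(X,A)\xto{x_*}\Ebb^{n+1}(X,B)\xto{y_*}\Ebb^{n+1}(X,C).
\end{multline*}
It is exact at the second term by assumption. It is exact at the third, fourth and fifth terms by Proposition~\ref{Prop_Key} (2), since the fourth, fifth and sixth terms of \eqref{Six} are effaceable. The $\sfr$-triangle being arbitrary, exactness at the fifth term says that $\Ebb^{n+1}(X,-)$ is half-exact. By induction, the displayed sequence is exact for all $n\ge0$.
\end{proof}

\begin{remark}
The argument shows that \eqref{Six} stays exact when tensored with any half-exact $F$, which is \cite[Lemma~3.18]{GNP}. Exactness at $F(C)$ says that $\delta\otimes\lambda=0$ if and only if $\lambda$ lifts to $F(B)$. Thus the trivialization criterion \cite[Proposition~3.17]{GNP}, on which the original proof is built, comes out as a consequence.
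\end{remark}

\section{Negative extensions}\label{Sec_Negative}

\subsection{Definition and exactness}

\begin{definition}[{\cite[Definitions~5.1 and 5.3]{GNP}}]
For $n\ge0$, put $\EI^n=\EII^n=\Ebb^n$ and
\begin{align*}
\EI^{-n}(X,Y)&=\Hom\bigl(\Ebb^n(Y,-),\cat(X,-)\bigr),\\
\EII^{-n}(X,Y)&=\Hom\bigl(\Ebb^n(-,X),\cat(-,Y)\bigr).
\end{align*}
The two definitions in degree $0$ agree by the Yoneda lemma. For $\delta\in\Ebb(C,A)$, the connecting morphisms
\[ \delta_\sharp\colon\EI^{-n-1}(-,C)\to\EI^{-n}(-,A),\qquad\delta^\sharp\colon\EII^{-n-1}(A,-)\to\EII^{-n}(C,-) \]
are given by precomposition with $\delta^\sharp$ and with $\delta_\sharp$, respectively.
\end{definition}

One says that $\CEs$ has \emph{enough injective morphisms} if every object is the domain of an inflation $i$ with $\Ebb(-,i)=0$. Having \emph{enough projective morphisms} is the dual condition. We call $\cat$ \emph{$\Hom$-finite} if $R$ is a field and every $\cat(X,Y)$ is finite-dimensional.

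\begin{theorem}\label{Thm_Negative}
Let $\tri$ be an $\sfr$-triangle.
\begin{enumerate}
\item If $\CEs$ has enough projective morphisms or is $\Hom$-finite, then the following sequence, with $n$ ranging over $\mathbb{Z}$, is exact:
\[ \cdots\to\EI^n(-,A)\to\EI^n(-,B)\to\EI^n(-,C)\xto{\delta_\sharp}\EI^{n+1}(-,A)\to\cdots. \]
\item If $\CEs$ has enough injective morphisms or is $\Hom$-finite, then the following sequence, with $n$ ranging over $\mathbb{Z}$, is exact:
\[ \cdots\to\EII^n(C,-)\to\EII^n(B,-)\to\EII^n(A,-)\xto{\delta^\sharp}\EII^{n+1}(C,-)\to\cdots. \]
\end{enumerate}
\end{theorem}
\begin{proof}
By duality, we only treat (2). Evaluate the sequence at $Y\in\cat$, and put $G=\cat(-,Y)$, which is half-exact by \eqref{SixOp}. Exactness at $\cat(B,Y)$ and at all later terms is Theorem~\ref{Thm_Positive} (2). What remains is the exactness of
\begin{equation}\label{Dual}
\Hom(N,G)\to\Hom(M,G)\to\Hom(L,G),
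\end{equation}
where $L\to M\to N$ are consecutive terms in Theorem~\ref{Thm_Positive} (1) and $N=\Ebb^n(-,Z)$ with $n\ge1$.

Such an $N$ is effaceable. Indeed, an element of $N(X)$ is a finite sum $\sum_j\lambda_j\otimes\rho_j$ with $\rho_j\in\Ebb(X,W_j)$. It is killed by the deflation in a realization of $(\rho_j)_j\in\Ebb(X,\bigoplus_jW_j)$.

\smallskip
\noindent\emph{The $\Hom$-finite case.}
Let $D=\Hom_R(-,R)$. The left module $F=DG$ is half-exact, and $G\cong DF$. Hence $\Hom(-,G)\cong D(-\ot F)$, and \eqref{Dual} is exact by Proposition~\ref{Prop_Key} (2).

\smallskip
\noindent\emph{The case of enough injective morphisms.}
For any object $W$, choose a conflation $W\xto{i}I\to J$ with $\Ebb(-,i)=0$. Then $\cat(-,I)\to\cat(-,J)\to\Ebb(-,W)\to0$ is exact by \eqref{Six}. Tensoring with $\Ebb^m$ gives exact sequences
\[ \Ebb^m(-,I)\to\Ebb^m(-,J)\to\Ebb^{m+1}(-,W)\to0. \]
By induction on $m$, all $\Ebb^m(-,W)$ are finitely presented (this is the argument of \cite[Proposition~3.25]{GNP}).

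Let $H\subseteq N$ be the image of $M$. Then $Q=N/H$ is effaceable and finitely presented, so $Q\cong\cat(-,C')/K$ with $K$ finitely generated. The directed union in Lemma~\ref{Lem_Union} therefore equals one of its members, and $Q$ is a defect. Applying $\Hom(-,G)$ to a resolution \eqref{Res} of $Q$, we find $\Ext^1(Q,G)=0$ because $G$ is half-exact. Thus $\Hom(N,G)$ maps onto $\Hom(H,G)$, which is the kernel of $\Hom(M,G)\to\Hom(L,G)$.
\end{proof}

\subsection{Universality}
A \emph{covariant connected sequence} in non-positive degrees consists of bimodules $T^m$ for $m\le0$, together with morphisms $\delta_\sharp\colon T^{m-1}(-,C)\to T^m(-,A)$ for all $\delta\in\Ebb(C,A)$. These must be natural in $\delta$, that is,
\begin{equation}\label{Nat}
(a_*\delta)_\sharp=a_*\circ\delta_\sharp,\qquad(c^*\delta)_\sharp=\delta_\sharp\circ c_*.
\end{equation}
The next statement needs no assumption on $\CEs$. It is a version of the adjunction between left and right satellites due to Fisher-Palmquist and Newell; see \cite[Section~3]{Ru}.

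\begin{proposition}
Let $T^\bullet$ be a covariant connected sequence with $T^0=\cat(-,-)$. There is a unique family of bimodule morphisms $\varphi^m\colon T^m\to\EI^m$ $(m\le0)$ which commutes with the connecting morphisms and has $\varphi^0=\id$. The dual statement holds for $\EII^\bullet$.
\end{proposition}
\begin{proof}
The assignment $\delta\mapsto\delta_\sharp$ is $R$-linear, by the first identity in \eqref{Nat}. Indeed, $r\delta=(r\cdot\id)_*\delta$, and $\delta+\delta'=(p+p')_*\rho$, where $p,p'\colon A\oplus A\to A$ are the projections and $\rho\in\Ebb(C,A\oplus A)$ has components $\delta,\delta'$. For $n\ge1$ and $\lambda\in T^{-n}(X,Y)$, it follows from linearity and \eqref{Nat} that
\[ \varphi^{-n}(\lambda)(\delta_n\otimes\cdots\otimes\delta_1)=(\delta_n)_\sharp\cdots(\delta_1)_\sharp(\lambda) \]
defines a morphism $\varphi^{-n}(\lambda)\colon\Ebb^n(Y,-)\to\cat(X,-)$, naturally in $X$ and $Y$. The formula shows that $\varphi^\bullet$ commutes with the connecting morphisms. It is also forced by this requirement, since every $\psi\in\EI^{-n}(X,Y)$ satisfies $\psi(\delta_n\otimes\cdots\otimes\delta_1)=(\delta_n)_\sharp\cdots(\delta_1)_\sharp(\psi)$.
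\end{proof}

Under the assumptions of Theorem~\ref{Thm_Negative} (1) and (2), respectively, $\EI^\bullet$ and $\EII^\bullet$ are therefore universal $\delta$-functors.

\end{document}
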